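\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Aa}{\mathcal{A}^{\otimes}}
\newcommand{\Cc}{\mathcal{C}^{\otimes}}
\newcommand{\Mm}{\mathcal{M}^{\otimes}}
\newcommand{\Oo}{\mathcal{O}^{\otimes}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\seg}[1]{\langle #1 \rangle}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
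\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Construction of Operadic Left Kan Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a vector space. The free commutative algebra on $V$ is the direct sum of the
symmetric powers of $V$. This formula describes only a vector space, but it is easy to write
down the multiplication and check the axioms. If $V$ is a spectrum, the formula still makes
sense, with homotopy orbits in place of orbits. It is now much harder to turn the formula into
an algebra, because the multiplication must come with infinitely many coherences.

In \cite{DAG}, Lurie settles all questions of this type by proving an existence theorem for
{\it operadic left Kan extensions} (\cite[Theorem 2.5.6]{DAG}, later
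\cite[Theorem 3.1.2.3]{HA}). We regard this as the main theorem of \cite{DAG}: the free
algebras of that paper, its general colimits of algebras, and through them its rectification
theorem all depend on it. Lurie's proof passes to minimal models, sorts simplices into eleven
classes, and attaches them in six rounds for each length. Details omitted from the version in
\cite{HA} were supplied by Arakawa \cite{Arakawa}. The purpose of this paper is to give a
short proof of the full theorem, using only the definitions and a few general facts about
$\infty$-categories.

To explain the idea, consider first an ordinary left Kan extension, whose value at $B$ should
be the colimit of a diagram indexed by some $K_B$. As $B$ varies, the cones under these
diagrams form a fibration, and the colimit cones are relatively initial objects of that
fibration. They can therefore be chosen coherently. For $\infty$-operads this argument breaks
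down. The diagram attached to a pair $(B_1,B_2)$ is indexed by $K_{B_1}\times K_{B_2}$, and a
cone under it need not determine a cone for $B_1$: the factor $K_{B_2}$ could be empty. Our
remedy is to record a cone for {\it every subtuple}. After this change the ordinary argument
works again, and the lifting problem to be solved is a retract of a lifting problem for these
systems of cones.

In \S\ref{sec1} we recall the definitions, prove their elementary consequences, and state the
theorem (Theorem \ref{main}). In \S\ref{sec2} we construct the fibration of systems of cones,
show that systems of operadic colimit cones are relatively initial (Proposition \ref{key}),
and deduce the theorem.

\begin{remark}
Simpler constructions of free algebras are known under extra hypotheses. Chu and Haugseng
\cite{CH} treat presentably monoidal targets. Blans and Linskens \cite{BL} give a very short
argument, for a result that also appears in work of Nardin and Shah \cite{NS}, when the target
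is monoidal and compatible with all colimits of the relevant shapes. The arguments of
\cite{CH} and \cite{BL} rest on Day convolution and monoidal localization, and that of
\cite{BL} also on the universal property of monoidal envelopes. They do not address arbitrary
fibrations of $\infty$-operads, the criterion of Theorem \ref{main}(A), which concerns only
the diagrams that actually occur, or the horn filling of Theorem \ref{main}(B). We know of no
earlier proof of the full statement other than Lurie's, as expanded by Arakawa. The proof
below needs neither these hypotheses nor these tools.
\end{remark}

\begin{remark}
Our building blocks are not new. Indexing by subtuples is Lurie's device for constructing
Cartesian monoidal structures \cite[\S 1.4]{DAG} and Day convolution \cite[\S 2.2.6]{HA}; see
also the inert expansions of \cite{Lawson}. Active arrows underlie his monoidal envelope
\cite[\S 1.6]{DAG}, which is central to \cite{NS} and \cite{BL}. Our fibration of cones is
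thus a relative of a Day convolution operad, although we never need it to be an
$\infty$-operad. Lemma \ref{fubini} is \cite[Proposition 2.2.7]{DAG}, and Lemmas \ref{basic}
and \ref{arrows} are standard. We prove all three, and quote no result about
$\infty$-operads.
\end{remark}

\subsection*{Notation}

We use the language of \cite{HTT}, and mark references to that book with the letter T. We
write $\Gamma$ for the nerve of the category of pointed sets $\seg{m}=\{\ast,1,\dots,m\}$, and
$\infty$ for the cone point of $K^{\triangleright}$. Given maps $X\to S\leftarrow L$, we put
$X_L=X\times_S L$. If $q:\calX\to\calY$ is an inner fibration and $\gamma:qx\to qx'$ is a
morphism, then $\Map^{\gamma}(x,x')$ denotes the fiber of $\Map(x,x')\to\Map(qx,qx')$ over
$\gamma$. We use the same notation when $x$ and $x'$ are diagrams in $\calX$.

Besides the formal properties of coCartesian morphisms, limits and the Joyal model structure,
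we need the following facts. In (C3) and (C4), $q:\calX\to\calY$ is a categorical fibration of
$\infty$-categories.
\begin{itemize}
\item[(C1)] Base change along a Cartesian or coCartesian fibration preserves categorical
equivalences (Proposition T.3.3.1.3).
\item[(C2)] Let $X\to\Delta^1$ be a coCartesian fibration, and let $X_0\times\Delta^1\to X$ be
a pointwise coCartesian transformation over $\Delta^1$ that starts at the inclusion. Then
$(X_0\times\Delta^1)\amalg_{X_0\times\{1\}}X_1\to X$ is a categorical equivalence
\cite[Tag 024P]{Kerodon}. The dual holds for Cartesian fibrations.
\item[(C3)] The functor $L\mapsto\Fun_{\calY}(L,\calX)$ carries monomorphisms to categorical
fibrations and categorical equivalences to equivalences (a formal consequence of Corollary
T.2.2.5.4). So a lifting problem for $q$ may be replaced by an equivalent one, and a solution
up to equivalence may be corrected to a strict solution.
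\item[(C4)] Let $\calJ'\subseteq\calJ$ be a full subcategory. A $q$-right Kan extension from
$\calJ'$ to $\calJ$ exists whenever the pointwise $q$-limits exist (Lemma T.4.3.2.13). If
$v:\calJ\to\calX$ is such an extension, then
$\Map^{\gamma}(u,v)\to\Map^{\gamma}(u|\calJ',v|\calJ')$ is an equivalence for all $u$ and
$\gamma$ \cite[Tag 030F]{Kerodon}. In particular, $v$ is determined up to equivalence by
$v|\calJ'$ and $qv$.
\end{itemize}

\section{Operadic Colimits and Kan Extensions}\label{sec1}

This section sets up the statement of the theorem. We review families of $\infty$-operads in
\S\ref{s11} and operadic colimits in \S\ref{s12}. The theorem itself appears in \S\ref{s13}.

\subsection{Basic Definitions}\label{s11}

A morphism of $\Gamma$ is {\it inert} if every element other than $\ast$ has exactly one
preimage, and {\it active} if $\ast$ is the only preimage of $\ast$. Let
$\rho^j:\seg{m}\to\seg{1}$ be the inert map with $\rho^j(j)=1$. Objects lying over $\seg{1}$
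will be called {\it colors}.

\begin{definition}\label{family}
A {\it $\Delta^n$-family of $\infty$-operads} is a categorical fibration
$p:\Mm\to\Delta^n\times\Gamma$ with the following properties.
\begin{itemize}
\item[$(i)$] Each morphism $(\id,\alpha)$ with $\alpha$ inert has a $p$-coCartesian lift with
any prescribed source. These lifts are called {\it inert}.
\item[$(ii)$] For $X$ over $\seg{m}$, inert lifts $X\to X_j$ of $\rho^1,\dots,\rho^m$ form a
$p$-limit diagram.
\item[$(iii)$] Every finite sequence of colors over a vertex of $\Delta^n$ arises in this way.
\end{itemize}
An {\it $\infty$-operad} is a $\Delta^0$-family. A morphism is {\it active} if its image in
$\Gamma$ is active, and $\Mm_{\ac}$ is the subcategory of active morphisms. A {\it family map}
to an $\infty$-operad is a map over $\Gamma$ that preserves inert morphisms. A {\it fibration
of $\infty$-operads} is a family map between $\infty$-operads that is a categorical fibration.

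A {\it decomposition} of $X$ is a finite collection of inert morphisms $X\to X_j$ such that
each element other than $\ast$ of the pointed set underlying $X$ survives in exactly one
$X_j$.
\end{definition}

Throughout the paper, $q:\Cc\to\Oo$ is a fibration of $\infty$-operads.

\begin{lemma}\label{basic}
Let $p:\Mm\to\Delta^n\times\Gamma$ be a family of $\infty$-operads.
\begin{itemize}
\item[$(1)$] Every morphism of $\Mm$ factors as an inert morphism followed by an active one,
and inert morphisms are left orthogonal to active ones.
\item[$(2)$] Decompositions are $p$-limit diagrams. Any finite collection of objects over one
vertex of $\Delta^n$ is the collection of targets of a decomposition.
\item[$(3)$] Let $\{Y\to Y_j\}$ be a decomposition. A morphism $X\to Y$ over $(\id,\alpha)$,
with $\alpha$ inert, is inert provided that all the composites $X\to Y_j$ are inert.
\item[$(4)$] Let $\{O\to O_j\}$ be a decomposition in $\Oo$, and let $C_j\in\Cc$ lie over
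$O_j$. Then $\{O\to O_j\}$ lifts to a $q$-limit diagram $\{C\to C_j\}$. A lift is a $q$-limit
diagram if and only if it is a decomposition.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion $(1)$ holds in $\Delta^n\times\Gamma$, and it lifts to $\Mm$ because inert morphisms
exist and are coCartesian. For $(2)$, split each target into colors and apply $(ii)$ and
$(iii)$. For $(3)$, factor the morphism as an inert $X\to X'$ followed by a map $X'\to Y$ over
an identity. The maps $X'\to Y_j$ are inert by cancellation, so $X'\to Y$ compares two
$p$-limits of the same diagram and is an equivalence.

For $(4)$, note that a decomposition in $\Cc$ and its image in $\Oo$ are both limits relative
to $\Gamma$, so the former is a $q$-limit. Use $(2)$ to choose a decomposition $\{C\to C_j\}$.
Its image is equivalent to $\{O\to O_j\}$ by uniqueness of relative limits, and we can make
the two equal because $q$ is a categorical fibration. Any other $q$-limit is equivalent to
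this one, and hence is also a decomposition.
\end{proof}

\subsection{Operadic Colimit Diagrams}\label{s12}

Operadic colimits are tested by mapping into colors. Let $u:P\to\Cc_{\ac}$ be a diagram, where
$P$ has a final vertex $\infty$. Given a color $Y\in\Cc$ and an active morphism
$\gamma:qu(\infty)\to qY$, we obtain a presheaf of spaces on $P$,
\[ H^u_{\gamma}(k)=\Map^{\gamma_k}(u(k),Y), \]
where $\gamma_k$ is the composite $qu(k)\to qu(\infty)\to qY$.

The {\it sum} $\bigoplus u_j$ of finitely many diagrams $u_j:K\to\Cc_{\ac}$ is a diagram $u$
with transformations $u\to u_j$ that form a decomposition at each vertex of $K$. By Lemma
\ref{basic}(2), it is the relative product of the $u_j$ over the wedge of their underlying
diagrams of pointed sets. It therefore exists and is unique up to equivalence. This is the
concatenation operation of \cite[Remark 1.6.6]{DAG}.

\begin{definition}\label{opcolim}
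A diagram $u:K^{\triangleright}\to\Cc_{\ac}$ is a {\it weak operadic $q$-colimit diagram} if
the map $H^u_{\gamma}(\infty)\to\lim_{K^{op}}H^u_{\gamma}$ is an equivalence for all $Y$ and
$\gamma$ as above. It is an {\it operadic $q$-colimit diagram} if $u\oplus Z$ is a weak
operadic $q$-colimit diagram for every constant diagram $Z$.
\end{definition}

\begin{remark}
In \cite[Definition 2.2.2]{DAG}, the weak notion is defined by asking that a certain left
fibration between $\infty$-categories of cones be a trivial Kan fibration. The fibers of that
left fibration are the homotopy fibers of the maps in Definition \ref{opcolim}, so the two
definitions agree.
\end{remark}

\begin{lemma}\label{cones}
Let $u:K^{\triangleright}\to\Cc_{\ac}$ be a weak operadic $q$-colimit diagram, and let
$v:K^{\triangleright}\to\Cc$ carry $\infty$ to a color.
\begin{itemize}
\item[$(1)$] If $\gamma:qu\to qv$ is active at $\infty$, then
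$\Map^{\gamma}(u,v)\to\Map^{\gamma}(u|K,v|K)$ is an equivalence.
\item[$(2)$] Suppose that $v$ is also a weak operadic $q$-colimit diagram. A transformation
$\theta:u\to v$ is an equivalence provided that $\theta|K$ and $q\theta$ are equivalences.
\end{itemize}
\end{lemma}

\begin{proof}
The cone $K^{\triangleright}$ is equivalent to the mapping cylinder of $K\to\{\infty\}$. So a
transformation $u\to v$ consists of a transformation over $K$, a morphism
$u(\infty)\to v(\infty)$, and a homotopy between the two resulting maps from $u|K$ to the
constant diagram $v(\infty)$. The same holds in $\Oo$. Hence the map in $(1)$ is a base change
of $H^u_{\gamma(\infty)}(\infty)\to\lim_{K^{op}}H^u_{\gamma(\infty)}$.

In $(2)$, for each color $Y$ and each active $\gamma:qv(\infty)\to qY$, the map $\theta$
induces a transformation of limit diagrams $H^v_{\gamma}\to H^u_{\gamma\circ q\theta(\infty)}$.
It is an equivalence on $K$, hence at $\infty$. Since $q\theta(\infty)$ is an equivalence,
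Yoneda's lemma in the $\infty$-category of colors shows that $\theta(\infty)$ is an
equivalence.
\end{proof}

\begin{lemma}\label{fubini}
Let $u_j:K_j^{\triangleright}\to\Cc_{\ac}$ be finitely many operadic $q$-colimit diagrams, and
let $\pr_j:(\prod K_l)^{\triangleright}\to K_j^{\triangleright}$ be the projections. Then
$\bigoplus(u_j\circ\pr_j)$ is an operadic $q$-colimit diagram.
\end{lemma}

\begin{proof}
Fix $Z\in\Cc$, and consider the diagram $U(k_1,\dots,k_m)=Z\oplus\bigoplus u_j(k_j)$ on
$\prod K_j^{\triangleright}$. With all variables but the $j$th fixed, $U$ is the sum of $u_j$
and a constant. So each $H^U_{\gamma}$ is a limit diagram in each variable separately. Taking
the limits one at a time gives
$H^U_{\gamma}(\infty,\dots,\infty)\simeq\lim_{\prod K_j^{op}}H^U_{\gamma}$.
\end{proof}

\subsection{Operadic Left Kan Extensions}\label{s13}

We can now state the theorem. Fix a $\Delta^n$-family of $\infty$-operads $\Mm$, with
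$n\geq 1$, and write $\Aa=\Mm_{\{0\}}$. For $N\in\Mm$, let
\[ K_N=\Aa\times_{\Mm}(\Mm_{\ac})_{/N} \]
be the $\infty$-category of active morphisms $A\to N$ with $A\in\Aa$. It carries a
tautological cone $c_N:K_N^{\triangleright}\to\Mm_{\ac}$ with vertex $N$.

\begin{definition}
For $n=1$, a family map $f:\Mm\to\Cc$ is an {\it operadic $q$-left Kan extension} of $f|\Aa$
if $f\circ c_N$ is an operadic $q$-colimit diagram for every $N\in\Mm_{\{1\}}$.
\end{definition}

\begin{theorem}[Lurie]\label{main}
Consider a lifting problem in which $f_0$ and $g$ are family maps:
\[ \xymatrix{ \Mm_{\Lambda^n_0} \ar[r]^{f_0} \ar[d] & \Cc \ar[d]^{q} \\
\Mm \ar[r]^{g} \ar@{-->}[ur]^{f} & \Oo. } \]
\begin{itemize}
\item[$(A)$] For $n=1$, the following are equivalent.
\begin{itemize}
\item[$(a)$] There is a solution $f$ which is a family map and an operadic $q$-left Kan
extension of $f_0$.
\item[$(b)$] For each $N\in\Mm_{\{1\}}$, the diagram $f_0\circ c_N|K_N$ extends to an operadic
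$q$-colimit diagram lifting $g\circ c_N$.
\end{itemize}
\item[$(B)$] For $n>1$, assume that $f_0$ restricts on $\Mm_{\Delta^{\{0,1\}}}$ to an operadic
$q$-left Kan extension. Then there is a solution $f$, and every solution is a family map.
\end{itemize}
\end{theorem}

The proof occupies \S\ref{sec2}. It uses $(b)$, and the operadic colimit hypothesis of $(B)$,
only when $N$ is a color.

\section{Systems of Cones}\label{sec2}

We keep the data of Theorem \ref{main}. In \S\ref{s21} we construct an inner fibration
$\calE\to\Mm$ whose objects are systems of cones. In \S\ref{s22} we exhibit relatively initial
objects of $\calE$. In \S\ref{s23} we use them to build a section of $\calE$, from which the
solution $f$ is read off.

\subsection{The Fibration of Cones}\label{s21}

The construction combines two $\infty$-categories of arrows.

\begin{notation}
Let $\calI\subseteq\Fun(\Delta^1,\Mm)$ be spanned by the inert morphisms $M\to N$. Let
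$\calK\subseteq\Fun(\Delta^1,\Mm)$ be spanned by the active morphisms $X\to N$ which either
have $X\in\Aa$ or are equivalences, and let $\calK^0\subseteq\calK$ be spanned by those with
$X\in\Aa$. We regard $\calI$ as lying over $\Mm$ by the source $M$, and $\calK$ by the target
$N$.

If $M$ lies over $\seg{m}$, then $\calI_M$ is equivalent to the poset of subsets of
$\{1,\dots,m\}$ under reverse inclusion, because inert morphisms are coCartesian. If
$N\notin\Aa$, then $\calK_N$ consists of $\calK^0_N\simeq K_N$ together with final objects,
which admit no maps to $\calK^0_N$. In this case we identify $\calK_N$ with
$K_N^{\triangleright}$, so that the source functor becomes $c_N$.
\end{notation}

\begin{lemma}\label{arrows}
\begin{itemize}
\item[$(1)$] The map $\calI\to\Mm$ is a Cartesian fibration. Its Cartesian morphisms are the
squares whose target component is active.
\item[$(2)$] The map $\calK\to\Mm$ is a coCartesian fibration. A morphism out of an object of
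$\calK^0$ is coCartesian if and only if its source component is inert, and every morphism out
of any other object is coCartesian. In particular, $\calK^0$ is stable under transport.
\item[$(3)$] For each decomposition $\{N\to N_j\}$, transport gives an equivalence
$\calK^0_N\to\prod\calK^0_{N_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
To lift $M\to M'$ at an inert morphism $M'\to N'$, factor the composite as an inert $M\to N$
followed by an active $N\to N'$. The resulting square is Cartesian by the orthogonality in
Lemma \ref{basic}(1). This proves $(1)$. The dual argument proves $(2)$ for objects of
$\calK^0$, since an inert morphism out of $\Aa$ stays in $\Aa$. The other objects of $\calK$
form a cosieve, which maps by a trivial fibration onto the cosieve of objects outside $\Aa$.
So every morphism out of them is coCartesian.

For $(3)$, transport sends $A\to N$ to active morphisms $A_j\to N_j$, where $\{A\to A_j\}$ is
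a decomposition. Let $A'\to N$ be a second object. A map $\alpha$ from the pointed set of $A$
to that of $A'$, over the pointed set of $N$, amounts to a collection of such maps $\alpha_j$
for the $A_j$ and $A'_j$. Since $\{A'\to A'_j\}$ is a relative limit and each $A\to A_j$ is
coCartesian, we have
\[ \Map^{\alpha}(A,A')\simeq\prod\nolimits_j\Map^{\alpha_j}(A_j,A'_j). \]
The same formula holds with $N$ in place of $A'$. Passing to fibers shows that transport is
fully faithful. Given active morphisms $A_j\to N_j$, choose a decomposition $\{A\to A_j\}$.
The composites $A\to N_j$ assemble into an active morphism $A\to N$, because $\{N\to N_j\}$ is
a relative limit. This proves essential surjectivity.
\end{proof}

\begin{construction}
Let $\calT$ be the fiber product of $\calI$ and $\calK$ over their targets. We write its
objects as $[M\to N\leftarrow X]$, and let $\calT^0\subseteq\calT$ be spanned by those with
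$X\in\Aa$. The map $\calT\to\calI$ is a coCartesian fibration with fibers $\calK_N$, and
$\calT^0$ is stable under transport. We regard $\calT$ as lying over $\Mm$ by the object $M$.
Define $r:\calT\to\Mm$ and $\delta:\Mm\to\calT$ by
\[ r[M\to N\leftarrow X]=X,\qquad \delta(M)=[M=M=M]. \]
Then $\delta$ is a section of $\calT$ over $\Mm$, and $r\delta=\id$.

If $\calJ\to\calI_M$ is a coCartesian fibration, let $\calJ^{\el}\subseteq\calJ$ be spanned by
the objects lying over inert morphisms $M\to N$ with $N$ a color. A {\it projection} in
$\calJ$ is a coCartesian morphism with target in $\calJ^{\el}$. By Lemma \ref{arrows}(2), the
functor $r$ carries projections in $\calT_M$ to inert morphisms.
\end{construction}

\begin{lemma}\label{segal}
Let $\calJ\to\calI_M$ be a coCartesian fibration, and let $\mu:\calJ\to\calT_M$ be a functor
over $\calI_M$ that preserves coCartesian morphisms. Every lift of $gr\mu|\calJ^{\el}$ to
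$\Cc$ has a $q$-right Kan extension to $\calJ$ lifting $gr\mu$. A lift $v$ of $gr\mu$ is a
$q$-right Kan extension of $v|\calJ^{\el}$ if and only if it carries projections to inert
morphisms.
\end{lemma}

\begin{proof}
Let $x\in\calJ$ lie over $M\to N$. Decompose $N$ into colors $N_j$, and lift the maps
$N\to N_j$ to projections $x\to x_j$. The $\infty$-category
$\calJ^{\el}\times_{\calJ}\calJ_{x/}$ has one component for each $j$, with initial object
$x\to x_j$. The functor $gr\mu$ carries $\{x\to x_j\}$ to a decomposition in $\Oo$. Both
assertions now follow from Lemma \ref{basic}(4) and (C4).
\end{proof}

\begin{definition}\label{defE}
Let $\calE\to\Mm$ be the simplicial set with the following universal property. A map
$L\to\calE$ over $\Mm$ is a lift $F:\calT_L\to\Cc$ of $gr$ such that:
\begin{itemize}
\item[$(i)$] $F$ agrees with $f_0r$ on $\calT^0_L$;
\item[$(ii)$] on the fiber over each vertex of $L$, the map $F$ carries projections to inert
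morphisms.
\end{itemize}
A vertex $u:\calT_M\to\Cc$ of $\calE$ is a {\it system of cones} at $M$. If $M\notin\Aa$ and
$i:M\to N$ is inert, we write $u_i:K_N^{\triangleright}\to\Cc_{\ac}$ for the restriction of
$u$ to the fiber $\calK_N$ over $i$. This cone extends $f_0c_N|K_N$ and lifts $gc_N$.
\end{definition}

\begin{lemma}\label{inner}
The map $\calE\to\Mm$ is an inner fibration.
\end{lemma}

\begin{proof}
Let $L'\subseteq L$ be an inner horn inclusion over $\Mm$. Applying (C1) to $\calI\to\Mm$ and
then to $\calT\to\calI$ shows that $\calT_{L'}\subseteq\calT_L$ is a categorical equivalence.
The same is true of $\calT^0_{L'}\subseteq\calT^0_L$. Hence
$\calT_{L'}\cup\calT^0_L\subseteq\calT_L$ is a trivial cofibration, and lifts against $q$.
Condition $(ii)$ persists because $L'$ contains all the vertices of $L$.
\end{proof}

\subsection{Universal Systems}\label{s22}

We next single out the systems made of colimit cones, and compute the maps out of them.

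\begin{definition}
A system of cones $u$ at $M$ is {\it universal} if either $M\in\Aa$, or $u_i$ is an operadic
$q$-colimit diagram for every inert morphism $i$ from $M$ to a color.
\end{definition}

\begin{lemma}\label{allcones}
Let $u$ be a universal system at $M\notin\Aa$. Then $u_i$ is an operadic $q$-colimit diagram
for every inert morphism $i:M\to N$.
\end{lemma}

\begin{proof}
Decompose $N$ into colors $N_j$, and let $i_j:M\to N_j$ be the composites. Transport in
$\calT_M$ gives functors $\pr_j:K_N^{\triangleright}\to K_{N_j}^{\triangleright}$, together
with transformations made of projections. Applying $u$ gives transformations
$u_i\to u_{i_j}\circ\pr_j$ that form a decomposition at each vertex. Thus
$u_i\simeq\bigoplus(u_{i_j}\circ\pr_j)$. The functors $\pr_j$ preserve cone points and induce
an equivalence $K_N\simeq\prod K_{N_j}$, by Lemma \ref{arrows}(3). Now apply Lemma
\ref{fubini}.
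\end{proof}

\begin{lemma}\label{exist}
Suppose that $n=1$ and that condition $(b)$ of Theorem \ref{main} holds for colors. Then there
is a universal system at every $M\in\Mm_{\{1\}}$.
\end{lemma}

\begin{proof}
Decompose $M$ into colors $M_j$, so that
$\calT_M^{\el}\simeq\coprod K_{M_j}^{\triangleright}$. By $(b)$ and (C3), there is a lift of
$gr|\calT_M^{\el}$ that agrees with $f_0r$ on $(\calT^0_M)^{\el}$ and whose cones are operadic
$q$-colimit diagrams. By Lemma \ref{segal}, it has a $q$-right Kan extension $u$ to $\calT_M$,
and $u$ carries projections to inert morphisms. By the same lemma, $u|\calT^0_M$ and
$f_0r|\calT^0_M$ are $q$-right Kan extensions of the same functor. They are therefore
equivalent, and (C3) lets us replace $u$ by an equivalent lift for which they are equal.
\end{proof}

\begin{proposition}\label{key}
Let $u$ be a universal system at $M$, let $u'$ be any system at $M'$, and let $\beta:M\to M'$
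be a morphism of $\Mm$. Then the space $\Map^{\beta}(u,u')$ of morphisms in $\calE$ over
$\beta$ is contractible.
\end{proposition}

\begin{proof}
Regard $\beta$ as a map $\Delta^1\to\Mm$. By Definition \ref{defE}, $\Map^{\beta}(u,u')$ is
the space of lifts of $gr$ on $\calT_{\beta}$ that restrict to $u$ and $u'$ at the two ends
and to $f_0r$ on $\calT^0_{\beta}$. We first rewrite $\calT_{\beta}$ as a double mapping
cylinder.

Choose a pointwise Cartesian transformation $\calI_{M'}\times\Delta^1\to\calI_{\beta}$ ending
at the inclusion. Pulling back $\calT_{\beta}\to\calI_{\beta}$ along it gives a coCartesian
fibration $\calT'\to\calI_{M'}\times\Delta^1$. The part of $\calT'$ over $1$ is $\calT_{M'}$.
Let $\calJ$ be the part over $0$, with its natural map $\lambda:\calJ\to\calT_M$. Transport
along $\Delta^1$ gives a transformation $h:\calJ\times\Delta^1\to\calT'$. It ends at a functor
$\mu:\calJ\to\calT_{M'}$ over $\calI_{M'}$, which preserves coCartesian morphisms by
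cancellation. We obtain maps
\[ \calT_M\amalg_{\calJ}(\calJ\times\Delta^1)\amalg_{\calJ}\calT_{M'}
\longrightarrow \calT_M\amalg_{\calJ}\calT' \longrightarrow \calT_{\beta}. \]
The first is a categorical equivalence by (C2) for $\calT'\to\Delta^1$. The second is the base
change along $\calT_{\beta}\to\calI_{\beta}$ of the equivalence that (C2) gives for
$\calI_{\beta}\to\Delta^1$, so it is a categorical equivalence by (C1). The same statements
hold for $\calT^0$ and $\calJ^0=\lambda^{-1}\calT^0_M$.

Let $\gamma=grh$, a transformation from $qu\lambda$ to $qu'\mu$. By (C3),
$\Map^{\beta}(u,u')$ is a homotopy fiber of the restriction map
\begin{equation}\label{res}
\Map^{\gamma}(u\lambda,u'\mu)\longrightarrow
\Map^{\gamma}(u\lambda|\calJ^0,u'\mu|\calJ^0).
\end{equation}
We show that this map is an equivalence. If $M\in\Aa$, then $\calJ^0=\calJ$ and we are done.
Assume that $M\notin\Aa$.

The functor $u'\mu$ carries projections to inert morphisms. By Lemma \ref{segal} and (C4), we
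may therefore replace $\calJ$ and $\calJ^0$ in \eqref{res} by $\calJ^{\el}$ and
$(\calJ^0)^{\el}$. Decompose $M'$ into colors $M'_j$, and factor each composite $M\to M'_j$ as
an inert morphism $i_j:M\to N_j$ followed by an active morphism $\beta_j:N_j\to M'_j$. By
Lemma \ref{arrows}(1),
\[ \calJ^{\el}\simeq\coprod\nolimits_j K_{N_j}^{\triangleright},\qquad
(\calJ^0)^{\el}\simeq\coprod\nolimits_j K_{N_j}. \]
On the $j$th summand, $u\lambda$ is the cone $u_{i_j}$, which is an operadic $q$-colimit
diagram by Lemma \ref{allcones}. At the cone point of that summand, $u'\mu$ takes a color as
its value, and $\gamma$ is the active morphism $g(\beta_j)$. Hence \eqref{res} is a product of
equivalences, by Lemma \ref{cones}(1).
\end{proof}

\begin{corollary}\label{extend}
Let $L'\subseteq L$ be simplicial sets over $\Mm$ with the same vertices, and let
$\sigma:L'\to\calE$ be a map over $\Mm$. Suppose that $\sigma$ carries the initial vertex of
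every simplex of $L$ outside $L'$ to a universal system. Then $\sigma$ extends to a map
$L\to\calE$ over $\Mm$.
\end{corollary}

\begin{proof}
By induction over skeleta, we may assume that $L'\subseteq L$ is
$\partial\Delta^k\subseteq\Delta^k$ with $k\geq 1$, and that $u=\sigma(0)$ is a universal
system at $M$. We must then lift $\partial\Delta^{k-1}\subseteq\Delta^{k-1}$ against
$\calE_{u/}\to\calE\times_{\Mm}\Mm_{M/}$. This map is a left fibration by Lemma \ref{inner},
and its fibers are contractible by Proposition \ref{key}. So it is a trivial Kan fibration
(Lemma T.2.1.3.4).
\end{proof}

\subsection{Construction of the Extension}\label{s23}

It remains to pass from $f_0$ to a partial section of $\calE$ by means of $r$, and back by
means of $\delta$.

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(a)\Rightarrow(b)$ is immediate. We prove $(b)\Rightarrow(a)$ and $(B)$
together. Write $\Lambda=\Mm_{\Lambda^n_0}$.

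In an object $[M\to N\leftarrow X]$ of $\calT$, the object $X$ lies either over $0$ or over
the same vertex of $\Delta^n$ as $M$. A simplex of $\Delta^n$ belongs to $\Lambda^n_0$ exactly
when it misses some nonzero vertex. Hence $r$ carries $\calT_{\Lambda}$ into $\Lambda$. Since
$f_0$ preserves inert morphisms, the composite $f_0r:\calT_{\Lambda}\to\Cc$ defines a section
of $\calE$ over $\Lambda$.

If $n>1$, then $\Lambda$ contains every vertex of $\Mm$, and the hypothesis of $(B)$ says that
our section is universal at the vertices over $1$. If $n=1$, we use Lemma \ref{exist} to
choose a universal system at each vertex over $1$. In both cases the section is now defined at
all vertices, and it is universal at those over $0$ and $1$. Every simplex of $\Mm$ outside
$\Lambda$ meets the fiber over $1$, so its initial vertex lies over $0$ or $1$. By Corollary
\ref{extend}, the section extends to all of $\Mm$. Let $F:\calT\to\Cc$ be the corresponding
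functor, and put
\[ f=F\circ\delta. \]
Then $qf=gr\delta=g$ and $f|\Lambda=f_0r\delta=f_0$, so $f$ solves the lifting problem. If
$n>1$, then every inert morphism of $\Mm$ lies in $\Lambda$, so any solution is a family map.
This proves $(B)$.

Now let $n=1$. Write $u^M=F|\calT_M$; each of these systems is universal. We first show that
$f$ carries each inert morphism $i:M\to N$ of $\Mm_{\{1\}}$ to an inert morphism. By Lemma
\ref{basic}(3), it is enough to treat the case where $N$ is a color. The morphisms
\[ [M\to N\leftarrow X]\longrightarrow[N=N\leftarrow X] \]
induced by $i$ are natural in $X\to N$, and $r$ sends them to identities. So $F$ takes them to
a transformation $\theta:u^M_i\to u^N_{\id}$ for which $q\theta$ and $\theta|K_N$ are
identities. By Lemma \ref{cones}(2), $\theta$ is an equivalence. Now $\delta(i)$ factors as
\[ [M=M=M]\longrightarrow[M\to N=N]\longrightarrow[N=N=N]. \]
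The first arrow is a projection in $\calT_M$, so $F$ makes it inert. The functor $F$ sends the
second arrow to the equivalence $\theta(\infty)$. Thus $f(i)$ is inert, and $f$ is a family
map.

Finally, let $N$ be any object of $\Mm_{\{1\}}$. The morphisms
\[ [X=X=X]\longrightarrow[N=N\leftarrow X] \]
are natural in the object $X\to N$ of $\calK_N$, and $F$ takes them to a transformation
$fc_N\to u^N_{\id}$. If $X\in\Aa$, the displayed morphism lies in $\calT^0$, where $F=f_0r$
sends it to an identity. Otherwise it is already an equivalence in $\calT$. Therefore
$fc_N\simeq u^N_{\id}$, which is an operadic $q$-colimit diagram by Lemma \ref{allcones}. This
proves $(a)$.
\end{proof}

The same retraction shows that the extension is essentially unique.

\begin{corollary}
For $n=1$, an operadic $q$-left Kan extension $f$ is an initial object of the
$\infty$-category of family maps that extend $f_0$ and lift $g$.
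\end{corollary}

\begin{proof}
Take a map from $\partial\Delta^m$ to this $\infty$-category, with $m\geq 1$, that carries $0$
to $f$. Composing with $r$ gives a map $\Mm\times\partial\Delta^m\to\calE$ over $\Mm$, whose
values on $\Mm\times\{0\}$ are universal. Corollary \ref{extend} extends it over
$\Mm\times\Delta^m$, and restriction along $\delta$ gives the required filler.
\end{proof}

\end{document}
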